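\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}
  {\end{proof}}

\title{The Marker-Steinhorn Theorem by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification:} 03C64.}

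\begin{abstract}
We prove the Marker-Steinhorn Theorem for arbitrary o-minimal structures by a single induction, using only cells and dimension. The main step is a count of parameters which places the boundary of any externally definable set inside a definable set with empty interior.
\end{abstract}

\section{Introduction}

\subsection{The Marker-Steinhorn Theorem}

Consider an o-minimal structure $\MM=(M,<,\ldots)$ with an elementary extension $\NN=(N,<,\ldots)$. One calls $\NN$ \emph{tame} when each cut $\{s\in M : s<r\}$, with $r\in N$, has a supremum in $M\cup\{\pm\infty\}$. According to the Marker-Steinhorn Theorem~\cite[Theorem 2.1]{MS94}, the definable types over $M$ are exactly those realized in tame extensions. The substance of the theorem is that, if $\NN$ is tame and $X\subseteq N^m$ is definable in $\NN$, then $X\cap M^m$ is definable in $\MM$.

The first proofs are due to Marker and Steinhorn~\cite{MS94} and to Pillay~\cite{Pil94}. Other arguments are available under additional hypotheses: those of Tressl~\cite{Tre04} and van den Dries~\cite{Dri05} for expansions of ordered fields, that of Walsberg~\cite{Wal19} for expansions of ordered groups, and that of Chernikov and Simon~\cite{CS15}, based on NIP theory, for Dedekind complete $M$. And\'ujar Guerrero~\cite{AG} found a gap in~\cite{MS94} and~\cite{Pil94} and gave a complete proof of the general case. That proof, which is the closest to ours, is a double induction on $m$ and on the number of parameters defining $X$. It presents $X\cap M^m$ in terms of cuts in definable linear preorders, and analyses these cuts through their cofinal subsets and two structural lemmas on preorders.

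The proof given here covers the general case and involves no preorders and no induction on the parameters. Instead we observe that, whether or not $\NN$ is tame, the boundary of $X\cap M^m$ lies in a definable set of dimension less than $m$ (Lemma~\ref{lem:boundary}). The reason is that $n+1$ points on the boundary of a set defined with $n$ parameters cannot be in general position. After this, the theorem becomes a statement about connectedness of open cells.

Playing $n+1$ points against $n$ parameters is a familiar device, but we are not aware of an earlier use of it for this theorem. Results related to Lemma~\ref{lem:boundary} include the fact that standard parts do not raise dimension in tame extensions of o-minimal fields~\cite{Dri97}, and the description of externally definable functions in NIP theories in~\cite{CS13}; we use neither. One idea is borrowed from~\cite{AG}: in Claim~\ref{claim:interval}, as at the end of the proof in that paper, a boundary in $\NN$ is transferred to $\MM$ to obtain a lower dimensional set meeting every slice of a cell. We give that argument in full.

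Section~\ref{sec:conv} lists our notation and the textbook facts that we assume, and Section~\ref{sec:gap} explains how we deal with the gap found in~\cite{AG}. Section~\ref{sec:boundaries} contains the count of parameters, and Section~\ref{sec:proof} the proof of the theorem. We finish with the easy converse and with an example concerning a question raised in~\cite{AG}.

\subsection{Conventions}\label{sec:conv}

As in~\cite{Dri98}, o-minimal structures expand dense linear orders without endpoints. We fix an o-minimal $\MM$ and an elementary extension $\NN$, which is again o-minimal~\cite{KPS86}. We do not assume that $\NN$ is tame unless we say so. The letters $k,l,m,n$ stand for positive integers.

Without qualification, ``definable'' refers to $\MM$ and allows parameters from $M$. If $D$ is definable then $D^{\NN}$ is the set given by the same formula in $\NN$. For $a\in N^n$, the type $\tp(a/M)$ is \emph{definable} if
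\[
\varphi(a,M^m)=\{b\in M^m : \NN\models\varphi(a,b)\}
\]
is definable for all $m$ and all formulas $\varphi(v,u)$ with $|v|=n$ and $|u|=m$.

Tuples are written $\langle x,y\rangle$, the fiber of $V$ over $x$ is $V_x$, and $\pi$ is the projection onto the first coordinate. A \emph{box} is a product of open intervals. The closure $\cl(A)$ and the boundary $\bd(A)=\cl(A)\cap\cl(M^m\setminus A)$ of an arbitrary set $A\subseteq M^m$ are taken in the topology generated by the boxes of $M^m$. For sets definable in $\NN$ we use the boxes of $N^m$. We say that $A$ \emph{splits} $D$ if $D\cap A$ and $D\setminus A$ are both non-empty.

We use the following facts from~\cite[Chapter 3, \S2 and Chapter 4, \S1]{Dri98}, with $\dim\emptyset=-\infty$. They apply equally to $\NN$.

\begin{enumerate}[(F1)]
\item For any definable $H\subseteq M^m$ there is a partition of $M^m$ into finitely many cells, none of them split by $H$. The cells of dimension $m$ are the open ones, those of dimension $0$ are points, and a cell of dimension $d>0$ is in definable bijection with a subset of $M^d$.
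\item Cells are definably connected, that is, a cell is not split by any definable subset that is both open and closed in it.
\item Dimension is monotone, adds under cartesian products, and is not increased by definable maps. If $V\subseteq M^{m+l}$ is definable then so are the sets $H_d=\{x\in M^m:\dim V_x=d\}$, for $0\leq d\leq l$, and $\dim V=\max_d(d+\dim H_d)$.
\item If $A\subseteq M^m$ is definable then $\dim\cl(A)=\dim A$ and $\dim\bd(A)<m$.
\end{enumerate}

The following are immediate from the definition of cell. If $C$ is a cell then so is $C^{\NN}$. If $C\subseteq M^m$ is an open cell then $\pi(C)$ is an open interval, each \emph{slice} $C\cap\pi^{-1}(t)$ with $t\in\pi(C)$ is a cell of dimension $m-1$, and $C\cap\pi^{-1}(J)$ is an open cell for every open interval $J\subseteq\pi(C)$.

\subsection{The gap}\label{sec:gap}

Let $\NN$ be tame and let $P=X\cap M^m$, with $X$ definable in $\NN$. The situation that is not handled in~\cite{MS94} and~\cite{Pil94} is that of an open cell $C$ which may be split by $P$ although none of its slices is. One then has to show that $\pi(C\cap P)$ is definable. This is easy if $\pi$ has a definable section $\pi(C)\to C$, but sections need not exist. For instance, in $(\mathbb{R},<,t\mapsto t+1)$ there is none for the cell $\{\langle s,t\rangle : s<t<s+1\}$.

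We meet this situation too, but by then Lemma~\ref{lem:boundary} has made $C\cap P$ open and closed in $C$. Apart from a finite set, $\pi(C)$ is covered by intervals over which $\bd(X)$ meets either none or all of the slices of $C^{\NN}$. In the first case connectedness suffices. In the second, a copy of $\bd(X)$ with parameters in $M$ does the work of a section.

\section{Proof of the Marker-Steinhorn Theorem}

\subsection{Boundaries}\label{sec:boundaries}

We begin with a remark on cartesian powers of sets that need not be definable.

\begin{lemma}\label{lem:powers}
Let $Z\subseteq M^m$ be any set. If $Z^k$ is contained in a definable set $V\subseteq M^{km}$ with $\dim V<km$, then $Z$ is contained in a definable set of dimension less than $m$.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=1$ being trivial. Let $k>1$. By (F3) the set $H=\{x\in M^m : \dim V_x=(k-1)m\}$ is definable and $\dim H<m$. If $Z\subseteq H$ we are done. Otherwise choose $x\in Z\setminus H$. Then $Z^{k-1}\subseteq V_x$ and $\dim V_x<(k-1)m$, so the induction hypothesis applies.
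\end{proof}

Given a formula $\varphi(v,u)$, with $|v|=n$ and $|u|=m$, and a tuple $a\in N^n$, we write
\[
X=\varphi(a,N^m), \qquad P=X\cap M^m, \qquad Y_c=\bd(\varphi(c,M^m)) \quad (c\in M^n).
\]
The sets $Y_c$ form a definable family, and $\dim Y_c<m$ by (F4). The formula that defines $Y_c$ from $c$ in $\MM$ defines $\bd(X)$ from $a$ in $\NN$. Hence, as $\MM\preceq\NN$, any first order statement about $\bd(X)$ that is true in $\NN$, and whose other parameters lie in $M$, is true in $\MM$ of some $Y_c$. We call this \emph{transfer}. We also note the following.
\begin{equation}\label{eq:split}
\text{If $P$ splits a cell $D\subseteq M^m$, then $D^{\NN}$ meets $\bd(X)$.}
\end{equation}
Indeed, in that case $X$ splits the cell $D^{\NN}$, so by (F2) the set $X\cap D^{\NN}$ cannot be both open and closed in $D^{\NN}$.

\begin{lemma}\label{lem:boundary}
The boundary of $P$ in $M^m$ is contained in a definable set of dimension less than $m$.
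\end{lemma}

\begin{proof}
Put $k=n+1$ and consider the definable set
\[
W=\bigcup_{c\in M^n}(Y_c)^k\subseteq M^{km}.
\]
It is a projection of $\{\langle c,y\rangle : c\in M^n,\ y\in (Y_c)^k\}$, so (F3) and (F4) give
\[
\dim\cl(W)=\dim W\leq n+k(m-1)<km.
\]
By Lemma~\ref{lem:powers} it is enough to show that $\bd(P)^k\subseteq\cl(W)$.

Let $x_1,\ldots,x_k\in\bd(P)$ and let $U_i\subseteq M^m$ be a box around $x_i$, for each $i$. Then $P$ splits every $U_i$, so by~\eqref{eq:split} the set $\bd(X)$ meets all of $U_1^{\NN},\ldots,U_k^{\NN}$. By transfer there is a single $c\in M^n$ such that $Y_c$ meets all of $U_1,\ldots,U_k$. Thus $U_1\times\cdots\times U_k$ meets $W$. Since the boxes were arbitrary, $\langle x_1,\ldots,x_k\rangle\in\cl(W)$.
\end{proof}

\subsection{The proof}\label{sec:proof}

Tameness enters only through the next lemma.

\begin{lemma}\label{lem:tame}
Suppose that $\NN$ is tame and that $E\subseteq N$ is definable in $\NN$. There is a finite set $F\subseteq M$ such that $E$ does not split $[s,t]^{\NN}$ whenever $s<t$ are in $M$ and $[s,t]\cap F=\emptyset$. In particular $E\cap M$ is definable.
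\end{lemma}

\begin{proof}
Let $F$ consist of the suprema in $M$ of the cuts determined by the finitely many points of $\bd(E)$, discarding $\pm\infty$. If a point of $\bd(E)$ lies in $[s,t]^{\NN}$, then the supremum of its cut lies in $[s,t]$. This gives the first assertion. It follows that $E\cap M$ splits none of the finitely many open intervals that make up $M\setminus F$, and so it is definable.
\end{proof}

\begin{theorem}[Marker-Steinhorn Theorem]\label{thm:MS}
If $\NN$ is a tame elementary extension of an o-minimal structure $\MM$, then $\tp(a/M)$ is definable for all $n$ and all $a\in N^n$.
\end{theorem}

\begin{proof}
We show by induction on $m$ that $P=X\cap M^m$ is definable for every $X\subseteq N^m$ definable in $\NN$. The case $m=1$ is in Lemma~\ref{lem:tame}. Let $m>1$, write $X=\varphi(a,N^m)$, and use the notation of Section~\ref{sec:boundaries}.

\begin{claim}\label{claim:small}
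If $H\subseteq M^m$ is definable and $\dim H<m$, then $P\cap H$ is definable.
\end{claim}

\begin{claimproof}
By (F1) we may assume that there is a definable bijection $g:G\to H$ with $G\subseteq M^d$ and $0<d<m$. Then $g^{-1}(P\cap H)=(g^{\NN})^{-1}(X)\cap M^d$ is definable by the induction hypothesis, and hence so is $P\cap H$.
\end{claimproof}

By Lemma~\ref{lem:boundary} and (F1), we can partition $M^m$ into finitely many cells so that the open ones are disjoint from $\bd(P)$. Claim~\ref{claim:small} takes care of the cells that are not open. So we fix an open cell $C$ disjoint from $\bd(P)$, and prove that $C\cap P$ is definable.

Both $C\cap P$ and $C\setminus P$ are open. The intersection of $P$ with a slice of $C$ is therefore open and closed in that slice, and it is definable by Claim~\ref{claim:small}. By (F2), no slice of $C$ is split by $P$. Setting $I=\pi(C)$ and $S=\pi(C\cap P)$, we obtain
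\begin{equation}\label{eq:S}
C\cap P=C\cap\pi^{-1}(S),
\end{equation}
and the sets $S$ and $I\setminus S=\pi(C\setminus P)$ are both open. It remains to prove that $S$ is definable. Let $F\subseteq M$ be the finite set provided by Lemma~\ref{lem:tame} for
\[
E=\pi\bigl(C^{\NN}\cap\bd(X)\bigr).
\]

\begin{claim}\label{claim:interval}
If $s<t$ and $[s,t]\subseteq I\setminus F$, then $S$ does not split $J=(s,t)$.
\end{claim}

\begin{claimproof}
Let $D$ be the cell $C\cap\pi^{-1}(J)$. By the choice of $F$, the interval $J^{\NN}$ is either disjoint from $E$ or contained in $E$.

In the first case $D^{\NN}$ is disjoint from $\bd(X)$. By~\eqref{eq:split}, $P$ does not split $D$, and so $S$ does not split $J$.

In the second case $\pi(D^{\NN}\cap\bd(X))=J^{\NN}$. By transfer there is $c\in M^n$ such that $H=D\cap Y_c$ satisfies $\pi(H)=J$. From~\eqref{eq:S} we get $S\cap J=\pi(P\cap H)$. Since $\dim H<m$, Claim~\ref{claim:small} shows that $S\cap J$ is definable. As it is also open and closed in $J$, it is empty or equal to $J$, by (F2).
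\end{claimproof}

The set $I\setminus F$ is a finite union of open intervals, and any two points in the same one of them lie in some $J$ as in Claim~\ref{claim:interval}. So $S$ is the union of some of these intervals and a subset of $F$, and is therefore definable.
\end{proof}

For completeness we include the converse~\cite[Corollary 2.4]{MS94}. The argument is the usual one based on the density of isolated types~\cite{PS86}.

\begin{proposition}
Every definable type $p\in S_n(M)$ is realized in a tame elementary extension of $\MM$.
\end{proposition}

\begin{proof}
Let $a$ realize $p$ in some $\UU=(U,<,\ldots)\succeq\MM$. By Zorn's Lemma choose a maximal set $A\subseteq U$ that contains $M$ and the coordinates of $a$, and all of whose finite tuples have definable type over $M$.

Let $D\subseteq U$ be non-empty and definable over $A$. Some $r\in D$ has isolated type over $A$. This is clear if $D$ contains a point definable over $A$. Otherwise $D$ contains an $A$-definable open interval, which contains no boundary point of any $A$-definable set and hence isolates a type. Let $\theta(b,t)$ isolate $\tp(r/A)$, where $b$ is any sufficiently large finite tuple from $A$. For every formula $\psi$ and tuple $c$ from $M$,
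\[
\UU\models\psi(b,r,c)\quad\Longleftrightarrow\quad
\UU\models\forall t\,(\theta(b,t)\rightarrow\psi(b,t,c)).
\]
So $\tp(b,r/M)$ is definable, and $r\in A$ by maximality. By the Tarski-Vaught test $A$ is the universe of an elementary substructure of $\UU$. The cut in $M$ of any element of $A$ is definable, so it has a supremum in $M\cup\{\pm\infty\}$ by o-minimality.
\end{proof}

For expansions of ordered fields and tame $\NN$, even the pair $(\NN,M)$ defines no new subsets of $M^m$~\cite[Proposition 8.1]{Dri05}. The closing question of~\cite{AG} asks whether this is so for all o-minimal structures. As stated, the question has a negative answer.

\begin{example}
Let $\MM=(\mathbb{R},<)$, and order $N=(\mathbb{R}\times\{0\})\cup(\mathbb{Z}\times\mathbb{R})$ lexicographically, identifying $M$ with $\mathbb{R}\times\{0\}$. Then $(N,<)$ is dense without endpoints, so it is an elementary extension of $\MM$, and it is tame because $\mathbb{R}$ is Dedekind complete. The pair defines the set of those $s\in M$ for which some $t>s$ in $N$ satisfies $(s,t]\cap M=\emptyset$. This set is $\mathbb{Z}$, which is not definable in $\MM$.
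\end{example}

\begin{thebibliography}{KPS86}

\bibitem[AG23]{AG}
P.~And\'ujar Guerrero.
\newblock The Marker-Steinhorn Theorem.
\newblock arXiv:2306.09897, 2023.

\bibitem[CS13]{CS13}
A.~Chernikov and P.~Simon.
\newblock Externally definable sets and dependent pairs.
\newblock \emph{Israel J. Math.}, 194:409--425, 2013.

\bibitem[CS15]{CS15}
A.~Chernikov and P.~Simon.
\newblock Externally definable sets and dependent pairs II.
\newblock \emph{Trans. Amer. Math. Soc.}, 367:5217--5235, 2015.

\bibitem[Dri97]{Dri97}
L.~van den Dries.
\newblock $T$-convexity and tame extensions II.
\newblock \emph{J. Symbolic Logic}, 62:14--34, 1997.

\bibitem[Dri98]{Dri98}
L.~van den Dries.
\newblock \emph{Tame Topology and O-minimal Structures}.
\newblock Cambridge University Press, 1998.

\bibitem[Dri05]{Dri05}
L.~van den Dries.
\newblock Limit sets in o-minimal structures.
\newblock In \emph{O-minimal Structures, Proceedings of the RAAG Summer School Lisbon 2003}, pages 172--215. Cuvillier Verlag, 2005.

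\bibitem[KPS86]{KPS86}
J.~F. Knight, A.~Pillay, and C.~Steinhorn.
\newblock Definable sets in ordered structures II.
\newblock \emph{Trans. Amer. Math. Soc.}, 295:593--605, 1986.

\bibitem[MS94]{MS94}
D.~Marker and C.~Steinhorn.
\newblock Definable types in o-minimal theories.
\newblock \emph{J. Symbolic Logic}, 59:185--198, 1994.

\bibitem[Pil94]{Pil94}
A.~Pillay.
\newblock Definability of types, and pairs of o-minimal structures.
\newblock \emph{J. Symbolic Logic}, 59:1400--1409, 1994.

\bibitem[PS86]{PS86}
A.~Pillay and C.~Steinhorn.
\newblock Definable sets in ordered structures I.
\newblock \emph{Trans. Amer. Math. Soc.}, 295:565--592, 1986.

\bibitem[Tre04]{Tre04}
M.~Tressl.
\newblock Valuation theoretic content of the Marker-Steinhorn theorem.
\newblock \emph{J. Symbolic Logic}, 69:91--93, 2004.

\bibitem[Wal19]{Wal19}
E.~Walsberg.
\newblock The Marker-Steinhorn theorem via definable linear orders.
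\newblock \emph{Notre Dame J. Form. Log.}, 60:701--706, 2019.

\end{thebibliography}

\end{document}
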